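\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{Measuring quark polarization and spin correlations\\ with excited heavy mesons at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analyses proposed for measuring $b$ and $c$ quark spins at the LHC use baryons, and they determine the spins only up to polarization retention factors that are mostly unmeasured. We show that mesons can be used as well, with a calculable analyzing power. Interference between the $D_1(2420)$ and the $D_2^*(2460)$ makes the cascade $D^{*+}\pi^-\to D^0\pi^+\pi^-$ sensitive to all three components of the charm spin. The effective analyzing power is $0.36$ for isotropic fragmentation and at least $0.20$ for any alignment, compared with about $0.33$ expected for the hadronic $\Lambda_c^+$ decay. The alignment, which is the only fragmentation parameter involved, can be measured with unpolarized quarks. Combining mesons with baryons then gives the spin correlations and the retention factors separately. For equal efficiency and purity, it also adds 40--70\% to the statistical power of the channels that use the hadronic $\Lambda_c^+$ decay. A related asymmetry measures the transverse spin of the $b$ quark. The results are analytic, treat fragmentation in the heavy-quark limit, and do not include detector effects.
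\end{abstract}

\section{Introduction}

The spin density matrix of top-quark pairs has been measured in detail at the LHC (e.g.\ Ref.~\cite{CMS}). Kats and Uzan~\cite{KU,KUproc} showed how to extend such measurements to $q\bar q$ pairs with $q=b,c$, and Ref.~\cite{Afik} applied their method to entanglement and Bell nonlocality. The quantities of interest are the polarizations $b_i^\pm$ and the spin correlations $c_{ij}$ in
\begin{equation}
\rho=\frac14\Big(1+\sum_i b_i^+\,\sigma^i\otimes1+\sum_i b_i^-\,1\otimes\sigma^i+\sum_{i,j}c_{ij}\,\sigma^i\otimes\sigma^j\Big).
\label{eq:rho}
\end{equation}

The method uses the decays of $\Lambda_q$ baryons, and what it determines are the products
\begin{equation}
r_i\,b_i^\pm\,,\qquad r_i\,r_j\,c_{ij}\,.
\label{eq:baryon}
\end{equation}
Here $r_i$ is the polarization retention factor, equal to $r_L$ along the fragmentation axis $\hat k$ and to $r_T$ perpendicular to it. These factors are expected to be roughly $0.5$~\cite{FP,Galanti,KUproc}, but only $r_L$ of the $b$ quark has been measured, to about $30\%$. One can obtain $r_L$ from quarks produced in weak interactions~\cite{Galanti,KatsWc}. The proposed determination of $r_T$, on the other hand, takes the QCD prediction for $c_{ij}$ in a control region as an input~\cite{KU,Afik}. Both the entanglement marker and the Bell marker of Ref.~\cite{Afik} depend on $r_T$.

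Mesons were excluded from these analyses because of the ``no-win theorem'' of Falk and Peskin~\cite{FP}, according to which their parity-conserving decays generally carry no information on the heavy-quark spin. The possible loophole is a triple product of the spin with two momenta, as in jet handedness~\cite{Nachtmann,Efremov}. Such observables were considered for charm jets by Dalitz, Goldstein and Marshall~\cite{DGM}. They need a strong phase, which for light quarks can come from the interference of resonances~\cite{CL,JJT}. More recent work treats spin-dependent fragmentation to mesons in terms of nonperturbative functions that must be fitted or modeled~\cite{vonKuk1,vonKuk2,ChengYan}.

Falk and Peskin themselves found one triple-product exception to their theorem, in the decay of the $D_1(2420)$. It requires an $S$-wave amplitude that violates heavy-quark symmetry. It was derived for longitudinal polarization, for which it is proportional to $1-4w_{3/2}$, where $w_{3/2}$ is the alignment parameter defined below. This factor nearly vanishes at the value $w_{3/2}\approx0.27$ later measured for the $D_{s1}(2536)$~\cite{Belle}. The $D_1(2420)$ and its partner $D_2^*(2460)$ were added incoherently in Ref.~\cite{FP}. Their overlap was included in the unpolarized analysis of Ref.~\cite{FM}, which noted that they do not interfere in the distribution of the angle between the two decay pions.

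We show that the two states do interfere in the spin-dependent distribution, and that the effect is large. Consider
\begin{equation}
c\to (D_1^0,\,D_2^{*0})\to D^{*+}\pi^-\,,\qquad D^{*+}\to D^0\pi^+\,.
\label{eq:chain}
\end{equation}
Let $M$ be the $D^*\pi$ invariant mass, $\hat p_1$ the direction of the first pion in the $D^*\pi$ rest frame, $\hat p_2$ the direction of the second pion in the $D^*$ rest frame, and $\cos\psi=\hat p_1\cdot\hat p_2$. For isotropic fragmentation of a quark with polarization $\mathbf b$, our result is
\begin{equation}
\frac{dN}{dM\,d\Omega_1d\Omega_2}\propto
|R_1|^2(1+3\cos^2\psi)+3|R_2|^2\sin^2\psi
+6\im(R_2^*R_1)\,(\hat p_1\cdot\hat p_2)\;\mathbf b\cdot(\hat p_1\times\hat p_2)\,,
\label{eq:main}
\end{equation}
where $R_1(M)$ and $R_2(M)$ are the Breit--Wigner amplitudes of the two states. When these have equal magnitudes and a relative phase of $90^\circ$, the asymmetry is $\frac34\sin2\psi$. The effect arises because the hyperfine interaction rotates the light degrees of freedom about the heavy-quark spin before the meson decays. It is largest when the mass splitting equals the width, which is almost exactly the case for charm.

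\section{Decay angular distributions}

\subsection{Amplitudes}

We describe fragmentation as in Refs.~\cite{FP,Galanti}, on which the baryon estimates are also based. The heavy-quark spin is unaffected, and the light degrees of freedom, here with $j^P=\frac32^+$, are formed independently of it in a time short compared with the inverse mass splitting. Parity and rotational symmetry about $\hat k$ restrict their density matrix to
\begin{equation}
\rho_\ell=\frac{1+aQ}{4}\,,\qquad Q=(\mathbf j\cdot\hat k)^2-\frac54\,,\qquad a=2w_{3/2}-1\,,
\end{equation}
where $w_{3/2}$ is the probability of helicity $\pm\frac32$, so that $-1\le a\le1$. The two jets are taken to fragment independently. Other sources of $D^*\pi$ pairs, including the broad resonances, are treated as a background that neither interferes with the signal nor depends on the quark spin.

In each event we choose $\hat z=\hat p_1$ and $\hat p_2=(\sin\psi,0,\cos\psi)$, so that $\hat p_1\times\hat p_2=\sin\psi\,\hat y$. A resonance with spin $J$ and projection $m$ on $\hat z$ passes this projection to the $D^*$. The amplitude for the cascade is therefore $g_{J,m}(M)\,d_m$, where $d_0=\cos\psi$ and $d_{\pm1}=\mp\sin\psi/\sqrt2$ describe the $D^*$ decay and $g_{J,m}$ includes the resonance propagator. Parity gives $g_{1,-m}=g_{1,m}$ and $g_{2,-m}=-g_{2,m}$. This leaves three complex functions $L$, $T$, $V$ of $M$:
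\begin{equation}
g_{1,0}=L\,,\qquad g_{1,\pm1}=-\tfrac12T\,,\qquad g_{2,\pm1}=\pm\tfrac{\sqrt3}{2}V\,,\qquad g_{2,0}=g_{2,\pm2}=0\,.
\label{eq:g}
\end{equation}
In terms of the light and heavy spin projections, the relevant states are
\begin{equation}
\begin{aligned}
|2,1\rangle&=\tfrac12|\tfrac32,\downarrow\rangle+\tfrac{\sqrt3}{2}|\tfrac12,\uparrow\rangle\,,&
|1,1\rangle&=\tfrac{\sqrt3}{2}|\tfrac32,\downarrow\rangle-\tfrac12|\tfrac12,\uparrow\rangle\,,\\
|2,0\rangle&=\tfrac1{\sqrt2}\big(|\tfrac12,\downarrow\rangle+|{-\tfrac12},\uparrow\rangle\big)\,,&
|1,0\rangle&=\tfrac1{\sqrt2}\big(|\tfrac12,\downarrow\rangle-|{-\tfrac12},\uparrow\rangle\big)\,,\\
|2,-1\rangle&=\tfrac{\sqrt3}{2}|{-\tfrac12},\downarrow\rangle+\tfrac12|{-\tfrac32},\uparrow\rangle\,,&
|1,-1\rangle&=\tfrac12|{-\tfrac12},\downarrow\rangle-\tfrac{\sqrt3}{2}|{-\tfrac32},\uparrow\rangle\,.
\end{aligned}
\label{eq:CG}
\end{equation}
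At a given $M$ both resonances lead to the same final state, so their amplitudes add. Inverting Eq.~\eqref{eq:CG}, the amplitude for the initial state $|m_\ell,s\rangle$ is $\mathcal A_{m_\ell s}/\sqrt2$, with
\begin{equation}
\mathcal A=\begin{pmatrix}0&\sqrt3X\\-Y&Z\\-Z&-Y\\ \sqrt3X&0\end{pmatrix},\qquad
X=\frac{T-V}{4}\sin\psi\,,\quad Y=\frac{T+3V}{4}\sin\psi\,,\quad Z=L\cos\psi\,.
\label{eq:A}
\end{equation}
The rows correspond to $m_\ell=\frac32,\ldots,-\frac32$ and the columns to $s=\,\uparrow,\downarrow$.

We have not yet used heavy-quark symmetry in the decay. It requires the first pion to be emitted in a $D$ wave by the light system alone~\cite{IW}. Since $\langle2,0;\frac12,\pm\frac12|\frac32,\pm\frac12\rangle=\mp\sqrt{2/5}$, emission along $\hat z$ maps the light states with $m_\ell=\pm\frac12$ to $\pm|\frac12,\pm\frac12\rangle$, up to a common factor, and is forbidden for $m_\ell=\pm\frac32$. Applying this map to Eq.~\eqref{eq:CG} and projecting on the spin triplet gives precisely the numerical coefficients in Eq.~\eqref{eq:g}. Hence
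\begin{equation}
L=T=R_1\,,\qquad V=R_2\,,\qquad R_J=\frac{\sqrt{\phi_J\Gamma_J/\pi}}{M-M_J+i\Gamma_J/2}\,.
\label{eq:BW}
\end{equation}
The symmetry fixes the relative phase of the two numerators. Their magnitudes, which are equal in the symmetry limit, are expressed here through the observed shares $\phi_J$ of the $D^*\pi$ signal, with $\phi_1+\phi_2=1$.

\subsection{Dependence on the quark spin}

For a quark with density matrix $\rho_q=(1+\mathbf b\cdot\bm\sigma)/2$, the rate is proportional to $\Tr(\rho_qE)$, where $E=\mathcal A^\dagger(1+aQ^T)\mathcal A$. In the event frame,
\begin{equation}
Q=\begin{pmatrix}P&S&U&0\\S^*&-P&0&U\\U^*&0&-P&-S\\0&U^*&-S^*&P\end{pmatrix},\qquad
\begin{aligned}P&=\tfrac12(3k_z^2-1)\,,\\ S&=\sqrt3\,k_z(k_x-ik_y)\,,\\ U&=\tfrac{\sqrt3}{2}(k_x-ik_y)^2\,.\end{aligned}
\end{equation}
We define $I_1=\im(Y^*Z)$, $I_2=\im(X^*Z)$ and $I_3=\im(X^*Y)$. Multiplying the matrices gives $\mathcal A^\dagger\mathcal A=W+2I_1\sigma^y$ and $\mathcal A^\dagger Q^T\mathcal A=F_0+\mathbf F\cdot\bm\sigma$, with
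\begin{equation}
\begin{aligned}
W&=3|X|^2+|Y|^2+|Z|^2=|L|^2\cos^2\psi+\tfrac14\big(|T|^2+3|V|^2\big)\sin^2\psi\,,\\
F_0&=P\,\big(3|X|^2-|Y|^2-|Z|^2\big)+6k_xk_z\re(X^*Z)-3(k_x^2-k_y^2)\re(X^*Y)\,,\\
F_x&=6k_y(k_xI_2+k_zI_3)\,,\\
F_y&=-2PI_1-3(k_x^2-k_y^2)I_2-6k_xk_zI_3\,,\\
F_z&=6k_y(k_zI_2-k_xI_3)\,.
\end{aligned}
\label{eq:F}
\end{equation}
The distribution for arbitrary polarization, alignment and decay amplitudes is thus
\begin{equation}
\frac{dN}{dM\,d\Omega_1d\Omega_2}\propto W+aF_0+\mathbf b\cdot\big(2I_1\,\hat y+a\mathbf F\big)\,.
\label{eq:full}
\end{equation}
With Eq.~\eqref{eq:BW} we have
\begin{equation}
I_1=-3I_2=\tfrac34\sin\psi\cos\psi\,\im(R_2^*R_1)\,,\qquad I_3=-\tfrac14\sin^2\psi\,\im(R_2^*R_1)\,,
\label{eq:I}
\end{equation}
and setting $a=0$ yields Eq.~\eqref{eq:main}. By charge-conjugation invariance, and because $E$ is even in $\hat k$, the same expressions hold for the antiquark.

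For longitudinal polarization one needs
\begin{equation}
\hat k\cdot\mathbf F=k_y\big[(1-3k_z^2)I_1+3(1+k_z^2)I_2-6k_xk_zI_3\big]\,.
\label{eq:kF}
\end{equation}
The single-resonance results of Ref.~\cite{FP} provide a check. For $L=T=0$, Eq.~\eqref{eq:full} reduces to their Eq.~(4.13). For $V=0$, $L\propto1+\zeta/\sqrt2$ and $T\propto1-\sqrt2\zeta$, with $\zeta$ their complex ratio of $S$- and $D$-wave amplitudes, it reduces to their Eq.~(4.21). In that case $I_2=I_1$ and $I_3=0$, so the longitudinal term is proportional to $1+2a=4w_{3/2}-1$, as they found.

\subsection{Calibration with unpolarized quarks}
\label{sec:calib}

The spin-independent part of Eq.~\eqref{eq:full} determines the spin-dependent part, even without Eq.~\eqref{eq:BW}. Fix $M$, and assume that $a$, $L$, $T-V$ and $T+3V$ are nonzero.
\begin{itemize}
\item The $\cos^2\psi$ and $\sin^2\psi$ terms in $W$ give $|Z|^2$ and $3|X|^2+|Y|^2$.
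\item The $P\cos^2\psi$ term in $aF_0$ then gives $a$, and the $P\sin^2\psi$ term gives $3|X|^2-|Y|^2$. This fixes all three magnitudes.
\item The last two terms in $F_0$ give the cosines of the phases of $Z$ and $Y$ relative to $X$.
\end{itemize}
Only the signs of these two phases remain undetermined, and the resonant behavior in Eq.~\eqref{eq:BW} is needed only to choose them. An $S$-wave admixture, an additional decay phase, or a different line shape can therefore be measured in ordinary single-charm samples.

\section{Feasibility of the measurements with mesons}

The spin can be extracted from the mean of
\begin{equation}
\mathbf O=(\hat p_1\cdot\hat p_2)\,(\hat p_1\times\hat p_2)=\sin\psi\cos\psi\,\hat y
\end{equation}
in a mass window $M_-<M<M_+$. We assume full angular acceptance and use Eq.~\eqref{eq:BW} from now on. The mass integrals that enter are
\begin{equation}
\nu_J=\frac12\int|R_J|^2dM=\frac{\phi_J\vartheta_J}{\pi}\,,\qquad
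K=\int R_2^*R_1\,dM=\frac{\sqrt{\phi_1\phi_2\Gamma_1\Gamma_2}}{\pi}\;\frac{\ell+i(\vartheta_1+\vartheta_2)}{\delta m+i\bar\Gamma}\,,
\label{eq:K}
\end{equation}
where the second follows from partial fractions. Here $\delta m=M_2-M_1$, $\bar\Gamma=(\Gamma_1+\Gamma_2)/2$, and
\begin{equation}
\vartheta_J=\left[\arctan\frac{M-M_J}{\Gamma_J/2}\right]_{M_-}^{M_+},\qquad
\ell=\frac12\left[\ln\frac{(M-M_2)^2+\Gamma_2^2/4}{(M-M_1)^2+\Gamma_1^2/4}\right]_{M_-}^{M_+}.
\end{equation}
The window contains a fraction $\nu=\nu_1+\nu_2$ of the signal. For an unrestricted window and equal widths, $\im K\propto\bar\Gamma\,\delta m/(\delta m^2+\bar\Gamma^2)$. This vanishes for both $\delta m\gg\bar\Gamma$ and $\delta m\ll\bar\Gamma$, and peaks at $\delta m=\bar\Gamma$.

At fixed $\psi$, integrating over the orientation of the event frame amounts to averaging over $\hat k$, with $\overline{k_y^2}=\frac13$, $\overline{k_x^2k_y^2}=\overline{k_y^2k_z^2}=\frac1{15}$ and $\overline{k_y^4}=\frac15$. The spin-independent terms do not contribute to $\langle\mathbf O\rangle$: by symmetry their contribution would lie along $\hat k$, and they are even in $k_y$. The spin-dependent terms involve the tensor $t_{ij}=\overline{\hat y_i(2I_1\hat y+a\mathbf F)_j}$, which is invariant under rotations about $\hat k$. It has no antisymmetric part, since $k_xF_z-k_zF_x$ is odd in $k_y$. Its trace is $2I_1$, since $\overline{F_y}=0$. From Eq.~\eqref{eq:kF}, its longitudinal component is
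\begin{equation}
t_{kk}=\tfrac23I_1+\tfrac2{15}\,a\,(I_1+9I_2)=\tfrac23I_1\big(1-\tfrac25a\big)\,.
\end{equation}
These properties fix $t_{ij}$. The average of $\sin^2\psi\cos^2\psi$ is $\frac2{15}$, so for an axis $i$ parallel or perpendicular to $\hat k$,
\begin{equation}
\langle O_i\rangle=\mu_i\,b_i\,,\qquad \mu_i=(1-2a\lambda_i)\,\frac{\im K}{15\,\nu}\,,\qquad \lambda_L=\frac15\,,\quad\lambda_T=-\frac1{10}\,.
\label{eq:mu}
\end{equation}
Unlike $1-4w_{3/2}$, the factor $1-2a\lambda_i$ cannot vanish, as it is at least $3/5$. For a quark pair in the state~\eqref{eq:rho} the joint distribution is proportional to $\Tr(\rho\,E^+\otimes E^-)$, and so
\begin{equation}
\langle O_i^+O_j^-\rangle=\mu_i\,\mu_j\,c_{ij}\,.
\label{eq:corr}
\end{equation}
If one of the jets is analyzed with a baryon, its $O_j$ is replaced by the direction cosine $\cos\theta_j$ of the spin analyzer, and its $\mu_j$ by $\alpha r_j/3$, where $\alpha$ is the signed analyzing power of the decay.

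To obtain the statistical uncertainties, we evaluate $\langle O_i^2\rangle$ for unpolarized quarks. We have $\overline{F_0}=0$ and $\overline{k_y^2F_0}=G/15$, where
\begin{equation}
\begin{aligned}
G&=|Z|^2+|Y|^2-3|X|^2+6\re(X^*Y)\\
&=|R_1|^2\cos^2\psi+\tfrac14\big[|R_1|^2-3|R_2|^2+6\re(R_2^*R_1)\big]\sin^2\psi\,.
\end{aligned}
\end{equation}
It follows that $\overline{\hat y_i^2(W+aF_0)}=(W+a\lambda_iG)/3$. The averages of $\sin^2\psi\cos^4\psi$ and $\sin^4\psi\cos^2\psi$ are $\frac2{35}$ and $\frac8{105}$, which gives
\begin{equation}
\langle O_i^2\rangle=\frac{4}{315\,\nu}\Big[4\nu_1+3\nu_2+a\lambda_i\,(4\nu_1-3\nu_2+3\re K)\Big]\,.
\end{equation}
We define the effective analyzing power $\alpha_i$ by
\begin{equation}
\alpha_i^2\equiv\frac{3\mu_i^2}{\langle O_i^2\rangle}
=\frac{21}{20}\;\frac{(1-2a\lambda_i)^2\,(\im K)^2}{\nu\,\big[4\nu_1+3\nu_2+a\lambda_i\,(4\nu_1-3\nu_2+3\re K)\big]}\,.
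\label{eq:alpha}
\end{equation}
For a baryon the same definition gives $\alpha_i=|\alpha|r_i$, so the two can be compared directly. With $N$ signal events and purity $f$,
\begin{equation}
\Delta b_i=\frac{\sqrt3}{\alpha_i\sqrt{fN}}\,,\qquad \Delta c_{ij}=\frac{3}{\alpha_i^+\alpha_j^-\sqrt{fN}}\,,
\label{eq:errors}
\end{equation}
where, as in Refs.~\cite{KU,Afik}, the background is assigned the angular distribution of the unpolarized signal. By the Cram\'er--Rao inequality, the full distribution~\eqref{eq:full} contains at least as much information as these moments.

\subsection{$pp\to c\bar c$ samples}

We take $M_1=2422.1$, $\Gamma_1=31.3$, $M_2=2461.1$ and $\Gamma_2=47.3$~MeV~\cite{PDG}, so that $\delta m=39.0$~MeV and $\bar\Gamma=39.3$~MeV. About $8.5\%$ of the $D^{*+}$ mesons in charm fragmentation come from the $D_1^0$ and $4.7\%$ from the $D_2^{*0}$~\cite{ZEUS}, which gives $\phi_2=0.356$. For the window $2410<M<2480$~MeV we find $\vartheta_1=1.965$, $\vartheta_2=1.812$ and $\ell=-1.730$, and hence
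\begin{equation}
\nu_1=0.403\,,\qquad \nu_2=0.205\,,\qquad K=0.155+0.412\,i\,.
\end{equation}
The resulting analyzing powers are listed in Table~\ref{tab:alpha}. As a benchmark we use $a=-0.47$, the value obtained for fast $D_{s1}(2536)$ mesons~\cite{Belle}. In an actual analysis, $a$ would be measured in the selected sample.

\begin{table}
\centering
\begin{tabular}{c|c|c|cc}\hline\hline
Quark & Channel & Fragmentation input & $\alpha_L$ & $\alpha_T$\\\hline
$c$ & $D^{*+}\pi^-\to D^0\pi^+\pi^-$ & $a=-1$ & 0.54 & 0.28\\
 & & $a=-0.47$ & 0.44 & 0.32\\
 & & $a=0$ & 0.36 & 0.36\\
 & & $a=+1$ & 0.20 & 0.45\\\hline
$c$ & $\Lambda_c^+\to pK^-\pi^+$ & $r_L=r_T=0.5$ & 0.33 & 0.33\\\hline
$b$ & $B^*\pi$, photon undetected & $a=-0.47$ & 0 & 0.12\\\hline\hline
\end{tabular}
\caption{Effective analyzing powers for the longitudinal and transverse quark spin. The meson entries follow from Eqs.~\eqref{eq:alpha} and~\eqref{eq:alphaB}. The baryon entry uses the decay analyzing power $0.662$ adopted in Ref.~\cite{KU} and the expected, but unmeasured, retention factors.}
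\label{tab:alpha}
\end{table}

The size of the effect does not depend strongly on the inputs. Varying $\phi_2$ from $0.22$ to $0.40$ changes the $a=0$ result from $0.30$ to $0.37$. An additional constant phase $\chi$ between $R_1$ and $R_2$ multiplies $\mu_i$ by $\cos\chi+0.38\sin\chi$, which lies between $0.84$ and $1.07$ for $|\chi|<0.3$. Corrections of this kind, including the mass dependence of the widths, can be measured as in Section~\ref{sec:calib}. That procedure does not remove the $O(\Lambda_{\rm QCD}/m_c)$ corrections to the fragmentation itself, or the interference with broad $D^*\pi$ amplitudes. We have not computed these.

The cascade can replace the hadronic $\Lambda_c^+$ decay in any channel of Ref.~\cite{KU}. Of most interest is the mixed channel, in which a semileptonic decay in the other jet provides the trigger. The cross section, the luminosity and the selection of that jet then cancel in the comparison. We use $f(c\to D^{*+})=0.24$~\cite{LVZ} and branching ratios of $67.7\%$ for $D^{*+}\to D^0\pi^+$ and $12.2\%$ for $D^0\to K^-\pi^+$ and $K^-\pi^+\pi^+\pi^-$ combined~\cite{PDG}. The probability for a charm quark to give a fully charged cascade in the mass window is then
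\begin{equation}
0.24\times0.132\times0.608\times0.677\times0.122=1.6\times10^{-3}\,.
\label{eq:rate}
\end{equation}
The corresponding number for the baryon is $0.064\times0.063=4.0\times10^{-3}$~\cite{KU}. The two samples are disjoint, so their inverse variances add. By Eq.~\eqref{eq:errors}, including the mesons ($M$) along with the baryons ($\Lambda$) multiplies the effective luminosity by $1+\xi_i$. At the benchmark,
\begin{equation}
\xi_L\approx0.7\left(\frac{0.5}{r_L}\right)^2\frac{\epsilon_Mf_M}{\epsilon_\Lambda f_\Lambda}\,,\qquad
\xi_T\approx0.4\left(\frac{0.5}{r_T}\right)^2\frac{\epsilon_Mf_M}{\epsilon_\Lambda f_\Lambda}\,,
\label{eq:gain}
\end{equation}
where $\epsilon$ denotes the reconstruction efficiency. The last factor requires a detector simulation, which we have not performed. The cascade has four or six tracks instead of three. On the other hand, it is tagged by the narrow $D^{*+}$--$D^0$ mass difference, whereas the hadronic $\Lambda_c^+$ samples of Run~2 have purities below $10\%$~\cite{KUproc}.

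The meson channel also resolves the ambiguity in Eq.~\eqref{eq:baryon}, which no amount of baryon data from the same sample can do. After the known factors in Eq.~\eqref{eq:corr} are divided out, baryon--baryon events measure $\hat c_{ii}^{\Lambda\Lambda}=r_i^2c_{ii}$, and baryon--meson events in the same region of quark kinematics measure $\hat c_{ii}^{\Lambda M}=r_ic_{ii}$. For each nonzero diagonal element, therefore,
\begin{equation}
c_{ii}=\frac{\big(\hat c_{ii}^{\Lambda M}\big)^2}{\hat c_{ii}^{\Lambda\Lambda}}\,,\qquad
r_i=\frac{\hat c_{ii}^{\Lambda\Lambda}}{\hat c_{ii}^{\Lambda M}}\,.
\label{eq:absolute}
\end{equation}
All three diagonal elements are expected to have magnitudes of about $0.6$ or more~\cite{KU}. One thus obtains $r_L$, $r_T$, and the entanglement and Bell markers of Ref.~\cite{Afik}, with no assumption on the spin state produced in the hard process. If the two inputs have relative uncertainties $\delta_{\Lambda M}$ and $\delta_{\Lambda\Lambda}$, that of $c_{ii}$ is $(4\delta_{\Lambda M}^2+\delta_{\Lambda\Lambda}^2)^{1/2}$. Like the baryon correlations themselves, this measurement will need the High Luminosity LHC.

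The predicted asymmetry can be tested sooner in $W$+$c$ events, where the charm quark is strongly polarized~\cite{KatsWc}. The ATLAS fiducial cross section for $W^\mp D^{*\pm}$ production, summed over the charges, is about $100$~pb~\cite{ATLASWD}. With $140$~fb$^{-1}$, the last four factors in Eq.~\eqref{eq:rate} give $9\times10^4$ cascades, and Eq.~\eqref{eq:errors} gives $\Delta b_k\approx0.013/\sqrt{\epsilon_Mf_M}$. Run~2 data would then reach $\Delta b_k<0.1$ provided that $\epsilon_Mf_M$ exceeds $2\%$.

\subsection{$pp\to b\bar b$ samples}

The corresponding bottom states, $B_1(5721)$ and $B_2^*(5747)$, also overlap. They decay to $B^*\pi$, but the photon from $B^*\to B\gamma$ is soft and usually undetected. Summing over the $B^*$ polarizations is equivalent to averaging Eq.~\eqref{eq:full} over $\hat p_2$. The terms with $I_1$, $I_2$ and $\re(X^*Z)$ are odd in $\cos\psi$ and drop out, and $k_xk_y$ and $k_x^2-k_y^2$ vanish in the azimuthal average. What remains of $\mathbf F$ is $6I_3k_z\,\hat k\times\hat z$. Using Eq.~\eqref{eq:I},
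\begin{equation}
\frac{dN}{dM\,d\Omega_1}\propto\frac{|R_1|^2+|R_2|^2}{2}-\frac a4\,|R_1+R_2|^2P
-a\im(R_2^*R_1)\,(\hat k\cdot\hat p_1)\;\mathbf b\cdot(\hat k\times\hat p_1)\,.
\label{eq:onepion}
\end{equation}
For $a\neq0$, the azimuth of a single pion thus measures the transverse spin.\footnote{The last term can be checked for $\delta m\ll\Gamma$. The hyperfine interaction $\frac14\delta m\,\bm\sigma\cdot\mathbf j$ then rotates the alignment axis by the mean angle $\mathbf b\,\delta m/(4\Gamma)$. With the $B^*\pi$ rate normalized to one, the unrotated distribution is $\frac43(1-aP)$ when the spin-independent $B\pi$ mode is included. The rotation changes it by $-a(\delta m/\Gamma)(\hat k\cdot\hat p_1)\,\mathbf b\cdot(\hat k\times\hat p_1)$, in agreement with $\im K=\delta m/\Gamma$.}

The appropriate observable is now $\mathbf O=(\hat k\cdot\hat p_1)(\hat k\times\hat p_1)$. For a transverse axis, the angular averages of $O_i^2$ and $PO_i^2$ are $\frac1{15}$ and $\frac1{105}$, so
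\begin{equation}
\mu_T=-\frac{a\im K}{15\,\nu}\,,\qquad
\alpha_T^2=\frac{a^2(\im K)^2}{5\nu\,\big[\nu-a(\nu+\re K)/14\big]}\,.
\label{eq:alphaB}
\end{equation}
We take $M_1=5726.1$, $\Gamma_1=27.5$, $M_2=5739.6$ and $\Gamma_2=24.2$~MeV~\cite{PDG}, the symmetry values $\phi_1=\phi_2=\frac12$, and $5710<M<5755$~MeV. This gives $\nu=0.649$, $K=0.450+0.379\,i$, and $\alpha_T=0.12$ at the benchmark alignment. The analyzing power is small, and an approximate reconstruction of the $B$ momentum will dilute it. However, no semileptonic decay is needed in this jet. Through Eq.~\eqref{eq:absolute}, the asymmetry gives access to $r_T$, the retention factor that the $Z$ and top-decay measurements do not provide.

\section{Conclusions}

We have shown that excited heavy mesons analyze the heavy-quark spin through the interference of the two members of a spin doublet, and we have derived the complete angular distribution. For charm, all three spin components are accessible in a final state with only charged particles, with an analyzing power per event similar to that expected for $\Lambda_c^+\to pK^-\pi^+$. In contrast to the baryon case, this analyzing power is fixed, in the heavy-quark limit, by measurements of the same decay with unpolarized quarks. The proposed LHC analyses can then determine $c_{ij}$ itself rather than the product $r_ir_jc_{ij}$.

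The gain in statistical power is moderate, and we do not claim that it brings $c\bar c$ correlations within the reach of Run~2. A full projection will require the efficiency and purity of the meson samples and an assessment of finite-mass effects in fragmentation. The $W$+$c$ data already recorded can test the predicted sign and magnitude of the asymmetry.

\end{document}
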